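\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{font=\normalfont,label=(\roman*),leftmargin=0.3in}

\let\epsilon\varepsilon
\let\phi\varphi
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\CP{\mathbb{CP}}
\def\kk{\Bbbk}
\def\Kl{\mathbf K}
\def\Cl{\mathbf C}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\pair#1{\langle#1\rangle}
\def\tate{\mathrm t}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
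\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Cohomology of smooth toric varieties: Steenrod operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of a smooth toric variety or of a partial quotient of a moment-angle complex is a torsion product involving the Stanley--Reisner ring. Cup products and induced maps are known in these terms. We determine the action of the Steenrod algebra, at every prime, by a closed formula on the Koszul complex. The formula includes the operations that are invisible in the Eilenberg--Moore spectral sequence. It implies that the mod~\(p\) cohomology, as an algebra over the Steenrod algebra, depends only on the underlying simplicial complex and on the rays modulo~\(p^2\).
\end{abstract}

\maketitle

\section{Introduction}

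The goal of this paper is to compute the Steenrod operations of a smooth toric variety from its fan. For compact varieties there is nothing to do, since their cohomology is generated in degree~\(2\). In the non-compact case, Franz determined the cohomology groups~\cite{Franz:2006} and the cup product~\cite{Franz:torprod}, and Franz and Fu the maps induced by toric morphisms~\cite{FranzFu}. We add the remaining primary operations. Like these results, ours also hold for partial quotients of moment-angle complexes.

Let \(N\) be a lattice with basis \(e_1,\dots,e_n\), and let \(\Sigma\) be a simplicial complex on a finite ordered set~\(V\), ghost vertices being allowed. Suppose that we are given vectors \(x_v=\sum_i x_v^i\,e_i\in N\) for \(v\in V\) such that those indexed by any simplex extend to a basis of~\(N\). Such data arise from a regular fan and the primitive generators of its rays. They also arise from a partial quotient \(\mathcal Z_\Sigma/K\), in which case \(N=H_1((S^1)^V/K;\Z)\) and \(x_v\) is the class of the \(v\)-th circle. We write \(X_\Sigma\) for the toric variety or the partial quotient.

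Let \(\Z[\Sigma]\) be the Stanley--Reisner ring, with generators \(t_v\) of degree~\(2\). The Koszul complex is
\begin{equation}
\Kl_\Sigma=\Lambda[\alpha_1,\dots,\alpha_n]\otimes\Z[\Sigma],
\qquad d\alpha_i=\ell_i\coloneqq-\sum_{v\in V}x_v^i\,t_v .
\end{equation}

\begin{theorem}[Franz]\label{thm:additive}
For any principal ideal domain \(\kk\) there is an isomorphism
\[
H^*(X_\Sigma;\kk)\cong H^*(\Kl_\Sigma\otimes\kk)=\Tor_{\kk[\ell_1,\dots,\ell_n]}(\kk,\kk[\Sigma]).
\]
\end{theorem}

The Steenrod algebra acts on the Eilenberg--Moore spectral sequence~\cite{Rector}, but this only detects the part of an operation that preserves the homological degree of~\(\Tor\). For a moment-angle complex that part is trivial, although the action can be as complicated as that of any finite complex. In this special case the action is described by the stable splitting into suspensions of full subcomplexes of~\(\Sigma\)~\cite{BBCG}. Agarwal \emph{et al.}\ follow this route in~\cite{AGIJLW} and leave open the problem of describing the operations directly on~\(\Tor\). General smooth toric varieties have no such splitting.

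To state our answer we need the complex dual to \(\Kl_\Sigma\),
\begin{equation}
\Cl_\Sigma=\Lambda(N)\otimes\Gamma_\Sigma,\qquad d=\sum_i\ell_i\,e_i .
\end{equation}
Here \(\Gamma_\Sigma\) has the basis \((y^\mu)\) dual to the monomials \(t^\mu\in\Z[\Sigma]\). Elements of~\(N\) act on \(\Cl_\Sigma\) by exterior multiplication, \(\alpha_i\) by contraction, and \(t_v\) by lowering \(\mu_v\) by one. Power series in the \(t_v\) act as well because each \(t_v\) is locally nilpotent. If \(\epsilon\) denotes the coefficient of \(1\in\Cl_\Sigma\), then the duality is
\begin{equation}\label{eq:pairing}
\pair{\alpha_{i_1}\cdots\alpha_{i_k}f,\;c}=\epsilon\,\alpha_{i_1}\cdots\alpha_{i_k}f\,c .
\end{equation}

We start with the prime \(2\). Order the set \(V\times\N\) lexicographically, and for an element \(m=(v,k)\) put \(t_m=t_v^{2^k}\) and \(x_m=x_v\). Working modulo~\(2\), we define the operators
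\begin{equation}\label{eq:beta-2}
b_i=\sum_m x_m^i\,t_m,\qquad
\beta_i=\alpha_i\sum_{k\ge0}\ell_i^{\,2^k-1}+\sum_{m<m'}x_m^i\,t_m\,t_{m'}\,x_{m'}
\end{equation}
on \(\Cl_\Sigma\) and the operators
\begin{gather}
\label{eq:kappa-2}
\kappa_i=\sum_m\binom{x_m^i}{2}\,t_m\otimes t_m+\sum_{m<m'}x_m^i\,x_{m'}^i\,t_m\otimes t_{m'},\\
\label{eq:Theta-2}
\Theta_i=\beta_i\otimes b_i+(\beta_i\otimes\beta_i+\kappa_i)\,\tau,
\qquad T_v=\sum_{k\ge0}t_v^{2^k}\otimes t_v^{2^k}
\end{gather}
on \(\Cl_\Sigma\otimes\Cl_\Sigma\), where \(\tau\) swaps the factors. We then set
\begin{equation}\label{eq:Theta-a}
\Theta\bigl(\alpha_{i_1}\cdots\alpha_{i_k}\,f(t)\bigr)=\Theta_{i_1}\cdots\Theta_{i_k}\,f(T)
\qquad\text{for \(i_1<\dots<i_k\)}
\end{equation}
and extend linearly. The total square \(\Sq=\sum_k\Sq^k\) is invertible, and it is its inverse that has a closed form. In the next results, \(H^*(X_\Sigma;\F_p)\) is identified with Koszul cohomology by Proposition~\ref{thm:model}.

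\begin{theorem}\label{thm:intro-2}
For every cocycle \(a\in\Kl_\Sigma\otimes\F_2\) and every homogeneous cycle \(c\in\Cl_\Sigma\otimes\F_2\) one has
\[
\pair{\Sq^{-1}a,\,c}=(\epsilon\otimes\epsilon)\,\Theta(a)\,(c\otimes c).
\]
\end{theorem}

For an odd prime \(p\), the Bockstein is that of the integral complex \(\Kl_\Sigma\). The reduced powers are encoded by \(\bar P=\sum_k(-1)^kP^k\). In Section~\ref{sec:statement} we write down explicit operators \(\Theta_i\) and \(T_v\) on two copies of \(\Cl_\Sigma^{\otimes p}\), and we define \(\Theta(a)\) again by~\eqref{eq:Theta-a}.

\begin{theorem}\label{thm:intro-p}
Let \(p\) be odd. For every cocycle \(a\in\Kl_\Sigma\otimes\F_p\) and every homogeneous cycle \(c\in\Cl_\Sigma\otimes\F_p\) one has
\[
\lambda_{|c|}\,\pair{\bar P^{-1}a,\,c}=\epsilon\,\Theta(a)\,(c^{\otimes p}).
\]
Here \(\lambda_{2k}=(-1)^k\) and \(\lambda_{2k+1}=(-1)^k\lambda_1\), and the unit \(\lambda_1\in\F_p\) is the value of the right-hand side for \(X_\Sigma=\C^\times\), \(a=\alpha_1\) and \(c=e_1\).
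\end{theorem}

\begin{corollary}\label{thm:mod-p2}
For every prime \(p\), the algebra \(H^*(X_\Sigma;\F_p)\) over the Steenrod algebra is determined by the simplicial complex \(\Sigma\) and the residues of the \(x_v\) modulo~\(p^2\). The residues modulo~\(p\) do not suffice.
\end{corollary}

Let \(H^{k,q}\subset H^{2q-k}(\Kl_\Sigma\otimes\F_p)\) be the part of exterior degree \(k\) and \emph{weight}~\(q\), where each \(\alpha_i\) and each \(t_v\) has weight~\(1\).

\begin{corollary}\label{thm:weights}
Every Steenrod operation maps \(H^{k,q}\) into the sum of the \(H^{k',q'}\) with \(k'\le k\) and \(q'\ge q\).
\end{corollary}

Each weight space thus becomes, as a subquotient, an unstable module. For moment-angle complexes these modules are given by Hochster's formula. Our results concern primary operations only. These do not determine the homotopy type of~\(X_\Sigma\), not even in the compact case~\cite{FGIL}.

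Unlike \cite{Franz:torprod} and~\cite{FranzFu}, we use neither bar constructions nor the formality of Davis--Januszkiewicz spaces. The affine charts of \(X_\Sigma\) are aspherical, and their group rings are complete intersections in \(\Z[N]\). Tate's resolutions~\cite{Tate} over these rings glue to \(\Cl_\Sigma\), and the \(t_v\) become Eisenbud's operators~\cite{Eisenbud}. All these resolutions come from a single matrix factorization. The main step is to deform the cyclic permutation of its \(p\)-th tensor power so that Steenrod's diagonal becomes linear over the~\(t_v\). This amounts to solving a norm equation. The Clifford operators that we use are standard in the theory of matrix factorizations, see~\cite{Dyckerhoff}. The idea of reading off Steenrod operations from the Tate construction of a \(p\)-th power also is well known, see \cite{LNR} and~\cite{NikolausScholze}.

Section~\ref{sec:alg} collects the algebra we need. Section~\ref{sec:res} constructs the resolutions and recovers Franz's additive and multiplicative theorems, and Section~\ref{sec:norm} solves the norm equation. The main theorem is proved for all primes at once in Section~\ref{sec:main}. In Section~\ref{sec:appl} we deduce Theorem~\ref{thm:intro-2} and the corollaries and work out examples.

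\section{Curved modules and Tate complexes}\label{sec:alg}

We fix a prime \(p\) and let \(G\) be the cyclic group of order~\(p\). We use the Koszul sign rule and write \([\ ,\ ]\) for the graded commutator. A \(\Z\)-graded module is regarded as \(\Z/2\)-graded by taking direct sums.

\subsection{Ordered products}

Let \(S=\Z[t_v\mid v\in V]\), and let \(\Kl_V\), \(\Cl_V\) and \(\Gamma_V\) be the objects defined by the full simplex on~\(V\). Let \(R\) be a commutative \(S\)-algebra. A \emph{curved \(R\)-module} is a \(\Z/2\)-graded \(R\)-module with an odd endomorphism \(d\) such that \(d^2\) is multiplication by a given element of~\(R\), the \emph{curvature}. If \(M\) and \(M'\) have the same curvature, then \(\Hom_R(M,M')\) is a complex with differential \(\partial=[d,-]\).

Let \(A_1,\dots,A_n\) be odd endomorphisms of \(M\) with \(\partial A_i=\ell_i\). We define an \(S\)-linear map \(A\colon\Kl_V\to\End_R(M)\) by
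\[
A(\alpha_{i_1}\cdots\alpha_{i_k})=A_{i_1}\cdots A_{i_k}\qquad\text{for \(i_1<\dots<i_k\).}
\]
Because the \(\ell_i\) are central, we have \(\partial A(a)=A(da)\). The following observation is similar to the construction of the last homotopy in \cite[Sec.~6]{FranzFu}.

\begin{lemma}\label{thm:ordered}
Let \((A_i)\) and \((B_i)\) be such families for \(M\) and \(M'\), and let \(\Psi\colon M\to M'\) be even and closed. If each \(B_i\Psi-\Psi A_i\) is a boundary, then there is an \(S\)-linear map \(H\colon\Kl_V\to\Hom_R(M,M')\) such that
\[
\partial H(a)+H(da)=B(a)\,\Psi-\Psi\,A(a)\qquad\text{for all \(a\in\Kl_V\).}
\]
\end{lemma}

\begin{proof}
Write \(B_i\Psi-\Psi A_i=\partial H_i\). Set \(H(1)=0\), and \(H(\alpha_ia)=H_i\,A(a)-B_i\,H(a)\) if \(a\) involves only \(\alpha_{i+1},\dots,\alpha_n\). Then
\begin{align*}
\partial H(\alpha_ia)&=(B_i\Psi-\Psi A_i)\,A(a)+H_i\,A(da)-\ell_i\,H(a)+B_i\,\partial H(a),\\
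H(d(\alpha_ia))&=\ell_i\,H(a)-H_i\,A(da)+B_i\,H(da).
\end{align*}
The claim follows by adding these lines and using induction.
\end{proof}

\subsection{Tate complexes}

Let \(M\) be a \(\Z/2\)-graded group with an odd endomorphism \(d\) and an even automorphism \(\tau\) commuting with~\(d\). Let \(\theta\) be an odd variable and \(\theta^*=\partial/\partial\theta\). We put
\begin{equation}
M^\tate=\Lambda[\theta]\otimes M,\qquad D=d+\delta,\qquad
\delta=\theta\,(\tau-1)+\theta^*(1+\tau+\dots+\tau^{p-1}).
\end{equation}
Then
\begin{equation}\label{eq:D2}
\delta^2=\tau^p-1\qquad\text{and}\qquad D^2=d^2+\tau^p-1 .
\end{equation}
For a complex of \(G\)-modules this is the usual Tate complex, folded to a \(\Z/2\)-graded one. On a \(p\)-th tensor power, \(\tau\) is the cyclic permutation unless stated otherwise, and on all other modules it is the identity. We number the factors by \(j\in\Z/p\) and write \(A^{(j)}\) for an operator \(A\) acting on the \(j\)-th one, so that \(\tau A^{(j)}\tau^{-1}=A^{(j+1)}\).

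\begin{lemma}\label{thm:tate}
\leavevmode
\begin{enumerate}
\item If \(M\) is an induced \(G\)-module and \(d=0\), then \(M^\tate\) is acyclic.
\item Let \(\kk\) be \(\Z\) or \(\F_p\). Let \(A=H\oplus A'\) be a \(\Z\)-graded complex of free \(\kk\)-modules, where \(A'\) is acyclic and \(H\) has a homogeneous basis \((c_l)\) consisting of cycles. Then the span of all \(c_l^{\otimes p}\) and \(\theta\,c_l^{\otimes p}\) is a subcomplex of \((A^{\otimes p})^\tate\) with the same homology.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the vanishing of Tate cohomology on induced modules. In (ii), \(A'\) is a direct sum of complexes \(\kk\xrightarrow{=}\kk\). Hence \(A^{\otimes p}\) is the direct sum of \(H^{\otimes p}\) and of bounded acyclic complexes of \(G\)-modules, and the latter have acyclic Tate complexes. The basis tensors in \(H^{\otimes p}\) other than the \(c_l^{\otimes p}\) span an induced module.
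\end{proof}

\subsection{Two null-homotopies}\label{sec:homotopies}

Let \(M\) be a curved \(R\)-module. We write \(\Tr\) and \(\Nm\) for the sum and the product of the \(G\)-translates of an element of \(R^{\otimes p}\). In this subsection \(\tau\) may be the cyclic permutation of \(M^{\otimes p}\) multiplied by any unit of \(R^{\otimes p}\). This does not affect conjugation by \(\tau\) on the operators \(A^{(j)}\) with \(A\in\End_R(M)\). In our applications the \(t_v\) act locally nilpotently, and we allow power series in them as scalars.

For \(\kappa\in R^{\otimes p}\) we define an odd operator on \((M^{\otimes p})^\tate\) by
\begin{equation}\label{eq:eta}
\eta(\kappa)=\Bigl(\theta\,\kappa+\theta^*\!\!\sum_{\substack{j,l\ge0\\ j+l\le p-2}}\!\!\tau^j\kappa\,\tau^l\Bigr)\,\tau^{1-p}.
\end{equation}
The expression in brackets is the derivative of \(\delta\) with respect to \(\tau\) in the direction~\(\kappa\). Differentiating the identity \(\delta^2=\tau^p-1\) therefore gives
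\begin{equation}\label{eq:d-eta}
[D,\eta(\kappa)]=\Tr\kappa .
\end{equation}
In particular, \(\hat\theta=\eta(1)\) satisfies \([D,\hat\theta]=p\).

Now let \(\beta\in\End_R(M)\) be odd with \([d,\beta]=b\in R\). Consider the exterior algebra on odd generators \(\zeta_j\), \(j\in\Z/p\). Adjoin an invertible element \(\tau\) of infinite order with \(\tau\zeta_j\tau^{-1}=\zeta_{j+1}\), and take the graded tensor product with \(\End(\Lambda[\theta])\). Let \(d\) be the derivation of this algebra that sends each \(\zeta_j\) to \(1\) and the other generators to~\(0\). Since \(\tau^p\) is central, \(d+[\delta,-]\) is a differential. It sends \(\zeta_0\) to \(1+[\delta,\zeta_0]\), and \([\delta,\zeta_0]\) is nilpotent because it is linear in the~\(\zeta_j\). Hence it sends
\begin{equation}\label{eq:nu}
\nu=\zeta_0\,\bigl(1+[\delta,\zeta_0]\bigr)^{-1}=\sum_{k=0}^{p-1}(-1)^k\,\zeta_0\,[\delta,\zeta_0]^k
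\end{equation}
to \(1\). Let \(\nu(\beta)\) be the operator obtained from \(\nu\) by moving all \(\zeta_j\) to the left and then substituting
\[
\zeta_{j_1}\cdots\zeta_{j_k}\;\mapsto\;\beta^{(j_1)}\cdots\beta^{(j_k)}\prod_{j\notin\{j_1,\dots,j_k\}}b^{(j)}
\qquad\text{for distinct \(j_1,\dots,j_k\).}
\]
This substitution turns \(d\) into \([d,-]\). It also commutes with left and right multiplication by \(\tau\), \(\theta\) and~\(\theta^*\). Therefore
\begin{equation}\label{eq:d-nu}
[D,\nu(\beta)]=b^{\otimes p}.
\end{equation}
Note that every term of \(\nu(\beta)\) contains at least one \(\beta^{(j)}\), and at most one for each~\(j\).

\section{Resolutions}\label{sec:res}

Adding ghost vertices changes neither \(X_\Sigma\) nor \(\Cl_\Sigma\). We may and will assume that the \(x_v\) span~\(N\). The \(\ell_i\) then extend to a basis of the linear forms in~\(S\). Hence
\begin{equation}\label{eq:even}
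\text{\(\Cl_V\) is the direct sum of an acyclic complex and a group of cycles in \(\Gamma_V\).}
\end{equation}
In particular, its homology is free and concentrated in even degrees.

\subsection{Systems of modules}

A smooth toric variety is covered by its affine charts \(X_\sigma\), \(\sigma\in\Sigma\). A partial quotient has an analogous open cover once we replace \((D^2,S^1)\) by \((\C,\C^\times)\) in its definition, which preserves the homotopy type. In both cases \(X_\sigma\cap X_{\sigma'}=X_{\sigma\cap\sigma'}\), and \(X_\sigma\) is aspherical with fundamental group \(N/N_\sigma\), where \(N_\sigma\) is spanned by the \(x_v\) with \(v\in\sigma\). We write
\begin{gather*}
\OO=\Z[N]=\Z[g_1^{\pm1},\dots,g_n^{\pm1}],\qquad f_v=g_1^{x_v^1}\cdots g_n^{x_v^n}-1,\\
\OO_\sigma=\Z[N/N_\sigma]=\OO/(f_v\mid v\in\sigma).
\end{gather*}

A \emph{system} is a functor \(\sigma\mapsto M_\sigma\) from the poset \(\Sigma\) to \(\OO\)-modules such that each \(M_\sigma\) is an \(\OO_\sigma\)-module. We put \(|M|=\colim_\sigma\Z\otimes_\OO M_\sigma\). Evaluation at a simplex \(\sigma_0\) is represented by the system with value \(\OO_\sigma\) for \(\sigma\supset\sigma_0\) and \(0\) otherwise. Direct sums of such systems are called \emph{free}. They are projective objects, which gives the following.

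\begin{lemma}\label{thm:comparison}
A chain map from a non-negatively graded chain complex of free systems lifts through any surjective quasi-isomorphism of complexes of systems, uniquely up to homotopy.
\end{lemma}

The lemma applies to \(\Z/2\)-graded targets as well, by viewing them as periodic complexes.

Fix a base point in \(X_\varnothing\). The normalized singular chains \(C(\tilde X_\sigma)\) of the universal covers form a resolution of the constant system~\(\Z\). It is free: a singular simplex contained in some \(X_\sigma\) lies in a smallest one, and its lifts span the corresponding free system. The complex \(|C(\tilde X)|\) is spanned by the simplices that are small with respect to our cover, so it computes the homology of~\(X_\Sigma\).

\subsection{The Tate resolution}

We have \(f_v=\sum_iu_{vi}\,(g_i-1)\) with
\[
u_{vi}=\frac{g_i^{x_v^i}-1}{g_i-1}\prod_{k>i}g_k^{x_v^k}=x_v^i+\sum_{k\ge i}u_{vik}\,(g_k-1)
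\]
for suitable \(u_{vik}\in\OO\). From now on let \(R=\OO\otimes S\). We define the curved \(R\)-module
\begin{equation}
\PP=\OO\otimes\Cl_V,\qquad d=\sum_i(g_i-1)\,\alpha_i-\sum_vt_v\,\xi_v,\qquad\text{where}\quad\xi_v=\sum_iu_{vi}\,e_i .
\end{equation}
Its curvature is \(-W\) with \(W=\sum_vf_v\,t_v\), and \(\Z\otimes_\OO\PP=\Cl_V\). The operators \(\xi_v\) and
\(\tilde\alpha_i=\alpha_i+\sum_v\sum_{k\ge i}u_{vik}\,t_v\,e_k\) satisfy
\begin{equation}\label{eq:d-alpha}
[d,\xi_v]=f_v\qquad\text{and}\qquad[d,\tilde\alpha_i]=\ell_i .
\end{equation}
On \(\Cl_V\) we have
\begin{equation}\label{eq:alpha-tilde}
\tilde\alpha_i=\alpha_i+\sum_{k\ge i}q_{ki}\,e_k,\qquad
q_{ii}=\sum_v\binom{x_v^i}{2}t_v,\qquad q_{ki}=\sum_vx_v^k\,x_v^i\,t_v\quad(k>i).
\end{equation}
Only the \(e_k\) with \(k\ge i\) occur here, and they anticommute with \(\alpha_1,\dots,\alpha_{i-1}\). The ordered products therefore satisfy \(\epsilon\,\tilde\alpha(a)=\pair{a,-}\).

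For \(\sigma\in\Sigma\) let \(\PP_\sigma=\OO_\sigma\otimes\Lambda(N)\otimes\Gamma_\sigma\), where \(\Gamma_\sigma\) is spanned by the \(y^\mu\) supported on~\(\sigma\). Each \(f_v\,t_v\) acts trivially on this subquotient of \(\PP\), so it is a chain complex.

\begin{proposition}\label{thm:model}
The \(\PP_\sigma\) form a free resolution of the constant system~\(\Z\). Comparison with \(C(\tilde X)\) gives a chain homotopy equivalence between \(\Cl_\Sigma\) and the singular chain complex of~\(X_\Sigma\). For any principal ideal domain \(\kk\), the cup product of cocycles \(a,a'\in\Kl_\Sigma\otimes\kk\) is represented by \(\epsilon\,\tilde\alpha(a)\,\tilde\alpha(a')\).
\end{proposition}

\begin{proof}
Both \((g_i-1)_i\) and \((f_v)_{v\in\sigma}\) are regular sequences in~\(\OO\). If we read \(y^\mu\) as a product of divided powers, then \(\PP_\sigma\) is the resolution of \(\Z\) over \(\OO_\sigma\) given by \cite[Thm.~4]{Tate}. Each basis element of \(\Cl_\Sigma\) spans the free system attached to the support of its exponent~\(\mu\), so that applying \(|-|\) gives \(\Cl_\Sigma\). Lemma~\ref{thm:comparison} yields the equivalence.

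By the same lemma, any lift \(\Delta\colon\PP_\sigma\to\PP_\sigma\otimes\PP_\sigma\) of the identity of \(\Z\) to a map of systems computes the cup product. The maps \((1\otimes a')\Delta\) and \(\tilde\alpha(a')\) from \(\PP_\sigma\) to \(\PP_\sigma\otimes\kk\) both lift \(a'\), hence are homotopic. Composing them with \(a\) proves the last claim.
\end{proof}

By \eqref{eq:alpha-tilde}, this product is the twisted product of~\cite{Franz:torprod}. We do not need to know whether our isomorphism coincides with the one constructed there, and we do not claim so.

\subsection{Steenrod's diagonal}

We recall the construction of the operations from \cite[Ch.~VII]{SteenrodEpstein}. Let \(E\) be the standard periodic resolution of \(\Z\) over \(\Z[G]\), with generators~\(w_k\). There is a natural \(G\)-equivariant diagonal approximation \(E\otimes C(Y)\to C(Y)^{\otimes p}\). By naturality it vanishes on \(w_k\otimes c\) for \(k>(p-1)|c|\). Summing over \(k\), with the appropriate signs and with a factor \(\theta\) for odd~\(k\), we get a natural chain map \(C(Y)\to(C(Y)^{\otimes p})^\tate\). We apply this to the spaces \(\tilde X_\sigma\) and use Proposition~\ref{thm:model}. The result is a map of systems
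\begin{equation}
\Phi\colon\PP_\sigma\to(\PP_\sigma^{\otimes p})^\tate ,
\end{equation}
where \(N\) acts diagonally on the target. It induces \(\Phi\colon\Cl_\Sigma\to(\Cl_\Sigma^{\otimes p})^\tate\).

From now on \(\epsilon\) takes values in \(\F_p\). On Tate complexes it denotes the map that kills all multiples of \(\theta\) and is the augmentation on each tensor factor. It is a chain map, and \(\epsilon\,\Phi=\epsilon\).

A homogeneous mod~\(p\) cocycle \(a\) gives a chain map \(a^{\otimes p}\colon(\Cl_\Sigma^{\otimes p})^\tate\to\F_p^\tate\), which commutes with \(\hat\theta\) up to sign. For odd \(p\), the operator \(\hat\theta\) acts on \(\F_p^\tate=\F_p[\theta]/(\theta^2)\) as multiplication by~\(\theta\). The same holds for \(p=2\) if we identify \(\F_2^\tate\) with \(\F_2[\theta]/(\theta^2-1)\). By the definition of the Steenrod operations, we have for any mod~\(p\) cycle~\(c\)
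\begin{equation}\label{eq:steenrod}
\begin{aligned}
a^{\otimes2}\,\Phi(c)&=\sum_k\theta^{|a|-k}\,\pair{\Sq^ka,c}&&\text{if \(p=2\),}\\
a^{\otimes p}\,\Phi(c)&\equiv\lambda'_{|a|}\,\pair{\bar Pa,c}\pmod\theta&&\text{if \(p\) is odd,}
\end{aligned}
\end{equation}
where the unit \(\lambda'_{|a|}\in\F_p\) depends only on \(p\) and the degree of~\(a\).

\section{A norm equation}\label{sec:norm}

The curvature of \(\PP^{\otimes p}\) is \(-\Tr W^{(0)}\). It does not lie in the ideal generated by the diagonal images of the~\(f_v\), so it cannot be compared with the curvature of~\(\PP\). By \eqref{eq:D2}, multiplying \(\tau\) by a unit \(\gamma\) adds \(\Nm\gamma-1\) to the curvature of the Tate complex. In this section we find a \(\gamma\) that removes the discrepancy.

We treat the \(f_v\) as indeterminates. Let \(A=\Z[f_v][[t_v]]\), and let \(A_p\) be the analogous ring in the variables \(f_v^{(j)}\) and \(t_v^{(j)}\). ``Degree'' means total degree in the variables~\(t\). Let \(\mathfrak f=(f_v)\) and \(J_1=(f_v\,t_v)\) be the indicated ideals of \(A\), and let \(J=(f_v^{(j)}t_v^{(j)})\subset A_p\). Define a continuous ring homomorphism
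\[
\Delta\colon A\to A_p^G,\qquad 1+f_v\mapsto(1+f_v)^{\otimes p},\quad t_v\mapsto t_v^{\otimes p}.
\]
The map \(h\mapsto h^{\otimes p}\) is a ring homomorphism modulo traces, and \(p\,A_p^G\) consists of traces. Comparing on generators, we get
\begin{equation}\label{eq:frobenius}
h^{\otimes p}\equiv\Delta(h')\pmod{\Tr A_p}\qquad\text{whenever \(h\equiv h'\pmod p\).}
\end{equation}
We also introduce the power series
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho(t)=-\sum_{k\ge0}t^{p^k},\qquad
r_{vv}=\frac{p-1}{2}\,\bigl(\rho(t_v)^2+\rho(t_v^p)\bigr),\\
r_{vw}=(p-1)\,\rho(t_v)\,\rho(t_w)\quad\text{for \(v<w\).}
\end{gathered}
\end{equation}
They have integer coefficients, also for \(p=2\).

\begin{proposition}\label{thm:norm}
There are \(\gamma\in1+J\) and \(s_v\in A\) such that
\begin{equation}\label{eq:norm}
\Nm\gamma+\Delta\Bigl(\sum_vf_v\,s_v\Bigr)=1+\Tr W^{(0)} .
\end{equation}
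Moreover, each \(s_v\) is \(t_v\) times a unit, and
\(s_v\equiv\rho(t_v)+\sum_{w\ge v}r_{vw}\,f_w\pmod{\mathfrak f^2}\).
\end{proposition}

\begin{proof}
The ideal \(J\) is spanned by monomials, which are permuted by~\(G\). It is thus a direct summand of the \(G\)-module \(A_p\). Its invariant monomials are the \(h^{\otimes p}\) for the monomials \(h\in J_1\), and \(\Delta(J_1)\subset J\). Together with \eqref{eq:frobenius} this shows
\[
J^G=\Tr J+\Delta(J_1).
\]
We can therefore solve
\begin{equation}\label{eq:norm-F}
\Nm\gamma+\Delta(F)=1+\Tr W^{(0)}
\end{equation}
for \(\gamma\in1+J\) and \(F\in J_1\) degree by degree, starting from \(\gamma=1\) and \(F=0\). The error in degree \(k\) lies in \(J^G\). We remove it by choosing the component \(\gamma_k\) and, if \(k=pm\), the component~\(F_m\). At this step we may change \(F_m\) by any homogeneous element of \(pJ_1\), because \(\Delta(ph)=\Tr\Delta(h)\).

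Let \(L=\sum_vf_v\,\rho(t_v)\) and \(F'=L+\sum_{v\le w}r_{vw}\,f_v\,f_w\in J_1\). We claim that we can achieve \(F\equiv F'\pmod{\mathfrak f^3}\) and \(F_1=-W\).

Let \(\pi\colon A_p\to A\) be the multiplication map. Then \(\phi=\pi\Delta\) is the lift of Frobenius given by \(1+f_v\mapsto(1+f_v)^p\) and \(t_v\mapsto t_v^p\). If \eqref{eq:norm-F} holds in degrees \(\le pm\), then so does
\[
\pi(\gamma)^p+\phi(F)=1+pW .
\]
Reducing modulo \(p\) and taking \(p\)-th roots, we find \(\pi(\gamma)\equiv1-F\pmod p\) in degrees \(\le m\). In these degrees we obtain
\begin{equation}\label{eq:delta}
(1-F)^p+\phi(F)\equiv1+pW\pmod{p^2}.
\end{equation}
The component \(F_m\) enters this congruence only through the term \(-pF_m\).

On the other hand, modulo \((p^2)+\mathfrak f^3\) we have
\begin{align*}
(1-F')^p&\equiv1-pL-p\sum_{v\le w}r_{vw}\,f_v\,f_w+\binom p2L^2,\\
\phi(F')&\equiv\sum_v\Bigl(p\,f_v+\binom p2f_v^2\Bigr)\,\rho(t_v^p).
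\end{align*}
In the sum of these lines, the terms linear in \(f\) give \(pW\) because \(\rho(t^p)-\rho(t)=t\). The quadratic terms cancel by~\eqref{eq:rho}. So \(F'\) satisfies \eqref{eq:delta} modulo~\(\mathfrak f^3\). If \(F\equiv F'\pmod{\mathfrak f^3}\) in degrees \(<m\), it follows that \(F_m-F'_m\in(p)+\mathfrak f^3\). Since \(J_1\) is a monomial ideal, we can adjust \(F_m\) so that \(F_m-F_m'\in\mathfrak f^3\). For \(m=1\), the congruence \eqref{eq:delta} says \(F_1\equiv-W\pmod p\), and we take \(F_1=-W=F_1'\). This proves the claim.

Each monomial in \(F-F'\) is now the product of some \(f_v\,t_v\) and an element of \(\mathfrak f^2\) of positive degree. Distributing these monomials among the vertices, we get \(F=\sum_vf_v\,s_v\) with \(s_v\) as required.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Statement}\label{sec:statement}

Using the series \eqref{eq:rho}, we define
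\begin{equation}\label{eq:beta}
T_v=\rho(t_v^{\otimes p})\qquad\text{and}\qquad
\beta_i=\frac{\rho(\ell_i)}{\ell_i}\,\alpha_i-\sum_{v\le w}x_v^i\,r_{vw}\,x_w ,
\end{equation}
where the fraction stands for \(-\sum_k\ell_i^{\,p^k-1}\). On \(\Cl_V\) we have \([d,\beta_i]=\rho(\ell_i)\). The series \(\rho\) is additive modulo~\(p\). By \eqref{eq:frobenius} there is thus an integral power series \(\kappa_i\) in the \(t_v^{(j)}\) such that
\begin{equation}\label{eq:kappa}
\Tr\kappa_i=-\sum_vx_v^i\,T_v-\rho(\ell_i)^{\otimes p}.
\end{equation}
Explicitly, one keeps one term from each free \(G\)-orbit of terms on the right-hand side and divides the invariant terms by~\(p\). Any other solution will do as well. With the operators \eqref{eq:eta} and \eqref{eq:nu} we set
\begin{equation}\label{eq:Theta}
\Theta_i=\nu(\beta_i)+\eta(\kappa_i),
\end{equation}
and we define \(\Theta(a)\) by~\eqref{eq:Theta-a}. These operators act on \((\Cl_V^{\otimes p})^\tate\) and on its subcomplex \((\Cl_\Sigma^{\otimes p})^\tate\). Ghost vertices do not contribute to the latter action.

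\begin{theorem}\label{thm:main}
Let \(a\in\Kl_\Sigma\otimes\F_p\) be a cocycle and \(c\in\Cl_\Sigma\otimes\F_p\) a homogeneous cycle. Then
\begin{alignat*}{2}
\epsilon\,\Theta(a)\,\bigl((1+\theta)\,c^{\otimes2}\bigr)&=\pair{\Sq^{-1}a,c}&\qquad&\text{if \(p=2\),}\\
\epsilon\,\Theta(a)\,(c^{\otimes p})&=\lambda_{|c|}\,\pair{\bar P^{-1}a,c}&&\text{if \(p\) is odd,}
\end{alignat*}
with the constants \(\lambda_k\) from Theorem~\ref{thm:intro-p}.
\end{theorem}

The second line is Theorem~\ref{thm:intro-p}. The proof occupies the rest of this section.

\subsection{The deformed Tate complex}

We map the elements \(\gamma\) and \(s_v\) from Proposition~\ref{thm:norm} to the completions of \(R^{\otimes p}\) and~\(R\). Let
\[
\QQ=(\PP^{\otimes p})^\tate,\qquad\text{formed with \(\gamma\tau\) in place of \(\tau\).}
\]
We turn \(\QQ\) into an \(R\)-module by letting \(N\) act diagonally and \(t_v\) as \(\Delta(s_v)\). Since \((\gamma\tau)^p=\Nm\gamma\), the identities \eqref{eq:D2} and \eqref{eq:norm} show that \(\QQ\) is a curved \(R\)-module with curvature \(-W\), like~\(\PP\).

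Setting all \(g_i^{(j)}\) equal to \(1\) defines a \emph{reduction} map \(\QQ\to(\Cl_V^{\otimes p})^\tate\). It commutes with \(D\), and it turns \(\gamma\) into \(1\) and \(\Delta(s_v)\) into~\(T_v\). The map \(\epsilon\colon\QQ\to\F_p\) factors through it.

The operator \(\Delta(s_v)\) is a unit times \(t_v^{\otimes p}\). For \(\sigma\in\Sigma\), take the common kernel of these operators for \(v\notin\sigma\), and divide it by the \(f_v^{(j)}\) with \(v\in\sigma\). We call the result~\(\QQ_\sigma\). The \(\QQ_\sigma\) form a complex of systems. Because \(\gamma-1\in J\) annihilates \(\PP_\sigma^{\otimes p}\), the undeformed Tate complex \((\PP_\sigma^{\otimes p})^\tate\) is a subcomplex of~\(\QQ_\sigma\).

\begin{lemma}\label{thm:smith}
The map \(\epsilon\colon\QQ_\sigma\to\F_p\) is a quasi-isomorphism for each \(\sigma\in\Sigma\).
\end{lemma}

\begin{proof}
Its restriction to \((\PP_\sigma^{\otimes p})^\tate\) is one by Proposition~\ref{thm:model} and Lemma~\ref{thm:tate}\,(ii), since \(\Z^\tate\) is the complex \(\theta\mapsto p\). The quotient \(\QQ_\sigma/(\PP_\sigma^{\otimes p})^\tate\) is the tensor product of \(\Lambda[\theta]\otimes(\OO_\sigma\otimes\Lambda(N))^{\otimes p}\) with the span of certain monomials \(y^{\mu_0}\otimes\dots\otimes y^{\mu_{p-1}}\). For each of them there is a vertex \(v\notin\sigma\) that occurs in some factor, but not in all. Hence \(G\) permutes these monomials freely.

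Filter the quotient by the degree in \(y\), and the associated graded complex by the exterior degree. Both filtrations are increasing, exhaustive and bounded below. In the end only the undeformed differential \(\delta\) remains, and the resulting complex is acyclic by Lemma~\ref{thm:tate}\,(i).
\end{proof}

\begin{proposition}\label{thm:hom}
Composition with \(\epsilon\) is a surjective quasi-isomorphism
\[
\Hom_R(\PP,\QQ)\to\Hom_\OO(\PP,\F_p)=\Hom(\Cl_V,\F_p).
\]
In particular, \(\Hom_R(\PP,\QQ)\) has no odd cohomology, and it contains an even closed element \(\Psi\) with \(\epsilon\,\Psi=\epsilon\).
\end{proposition}

\begin{proof}
Let \(\PP_{\le k}\subset\PP\) be the curved submodule of elements of degree at most \(k\) in~\(y\). The quotient \(\PP_{\le k}/\PP_{\le k-1}\) is a finite sum of copies of \(\PP_\varnothing\), which is a bounded complex of free modules over \(\OO=R/(t_v)\).

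Each \(\Delta(s_v)\) acts surjectively on the common kernel of any set of the others, because this holds for the \(t_v^{\otimes p}\). The Koszul resolution of \(\OO\) over \(R\) then gives \(\Ext^1_R(\OO,\QQ)=0\). Hence the restriction map \(\Hom_R(\PP_{\le k},\QQ)\to\Hom_R(\PP_{\le k-1},\QQ)\) is surjective, and its kernel is a finite sum of copies of \(\Hom_\OO(\PP_\varnothing,\QQ_\varnothing)\). By Lemma~\ref{thm:smith}, \(\epsilon\) maps this complex onto \(\Hom_\OO(\PP_\varnothing,\F_p)\) with acyclic kernel.

By induction, the maps \(\Hom_R(\PP_{\le k},\QQ)\to\Hom_\OO(\PP_{\le k},\F_p)\) are surjective, and their kernels form a tower of surjections between acyclic complexes. Passing to the limit proves the first claim. The vanishing of odd cohomology follows from~\eqref{eq:even}, and \(\Psi\) is a lift of the cocycle~\(\epsilon\).
\end{proof}

\subsection{Intertwining the operators}

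We now lift \(\Theta_i\) to~\(\QQ\). Write \(s_v=\rho(t_v)+\sum_w\tilde r_{vw}\,f_w\), where \(\tilde r_{vw}\in A\) is congruent modulo \(\mathfrak f\) to \(r_{vw}\) for \(v\le w\) and to \(0\) otherwise. By \eqref{eq:d-alpha}, the operator
\[
\tilde\beta_i=\frac{\rho(\ell_i)}{\ell_i}\,\tilde\alpha_i-\sum_{v,w}x_v^i\,\tilde r_{vw}\,\xi_w
\]
on \(\PP\) satisfies
\[
[d,\tilde\beta_i]=\tilde b_i\coloneqq\rho(\ell_i)-\sum_{v,w}x_v^i\,\tilde r_{vw}\,f_w\equiv-\sum_vx_v^i\,s_v\pmod p .
\]
By \eqref{eq:frobenius} there is \(\tilde\kappa_i\in A_p\) with \(\Tr\tilde\kappa_i=-\sum_vx_v^i\,\Delta(s_v)-\tilde b_i^{\otimes p}\). The terms of this equation not involving any \(f_v^{(j)}\) form the equation~\eqref{eq:kappa}, so we may assume that \(\tilde\kappa_i\) reduces to~\(\kappa_i\). Let
\[
\tilde\Theta_i=\nu(\tilde\beta_i)+\eta(\tilde\kappa_i)\in\End_R(\QQ).
\]
The identities \eqref{eq:d-eta} and \eqref{eq:d-nu} give \([D,\tilde\Theta_i]=\ell_i\) for the \(R\)-module structure of~\(\QQ\). We thus have ordered products \(\tilde\Theta(a)\) for \(a\in\Kl_V\).

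\begin{lemma}\label{thm:untwist}
On \((\Cl_V^{\otimes p})^\tate\) we have \(\epsilon\,\tilde\Theta(a)=\epsilon\,\Theta(a)\).
\end{lemma}

\begin{proof}
Let \(I_i\) be the span of the basis tensors that contain some \(e_k\) with \(k\ge i\). By \eqref{eq:alpha-tilde}, the image of \(\tilde\Theta_i-\Theta_i\) lies in~\(I_i\). This subgroup is stable under \(\Theta_1,\dots,\Theta_{i-1}\) and is annihilated by~\(\epsilon\). We can therefore replace the factors of \(\epsilon\,\tilde\Theta(a)\) one by one, from left to right.
\end{proof}

Consider \(\PP^\tate=\PP\oplus\theta\PP\) with its differential \(d+p\,\theta^*\). We extend the map \(\Psi\) from Proposition~\ref{thm:hom} to a closed map \(\Psi^\tate\colon\PP^\tate\to\QQ\) by setting \(\Psi^\tate(\theta c)=\hat\theta\,\Psi(c)\).

\begin{lemma}\label{thm:intertwine}
Each \(\tilde\Theta_i\,\Psi^\tate-\Psi^\tate\,\tilde\alpha_i\) is a boundary in \(\Hom_R(\PP^\tate,\QQ)\).
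\end{lemma}

\begin{proof}
The map \(\tilde\Theta_i\Psi-\Psi\tilde\alpha_i\) is odd and closed, hence equal to some \(\partial H\) by Proposition~\ref{thm:hom}. Suppose that the even closed map \([\tilde\Theta_i,\hat\theta]\,\Psi\) is a boundary~\(\partial H'\). Extend \(H\) to \(\PP^\tate\) by \(H(\theta c)=\hat\theta H(c)+H'(c)\). Then
\[
(\partial H)(\theta c)=-\hat\theta\,(\tilde\Theta_i\Psi-\Psi\tilde\alpha_i)(c)+[\tilde\Theta_i,\hat\theta]\,\Psi(c)
=(\tilde\Theta_i\Psi^\tate-\Psi^\tate\tilde\alpha_i)(\theta c),
\]
as desired.

By Proposition~\ref{thm:hom} and \eqref{eq:even}, it remains to show that \(\epsilon\,[\tilde\Theta_i,\hat\theta]\,\Psi\) vanishes on the homology of~\(\Cl_V\). It suffices that \(\epsilon\,[\tilde\Theta_i,\hat\theta]\) vanish on the homology of \((\Cl_V^{\otimes p})^\tate\). By \eqref{eq:even} and Lemma~\ref{thm:tate}\,(ii), the latter is generated by elements \(c^{\otimes p}\) with \(c\in\Gamma_V\).

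The operator \(\nu(\tilde\beta_i)\) sends elements of exterior degree zero to elements of positive exterior degree, which are annihilated by \(\epsilon\) and \(\epsilon\,\hat\theta\). Hence it does not contribute. The sum in \eqref{eq:eta} has \(\binom p2\) terms, so that
\[
\epsilon\,\eta(\kappa_i)\,\hat\theta\,(c^{\otimes p})=\epsilon\,\hat\theta\,\eta(\kappa_i)\,(c^{\otimes p})=\binom p2\,\epsilon\,(\kappa_i\,c^{\otimes p}).
\]
The sum of these two contributions is zero modulo~\(p\).
\end{proof}

\begin{proposition}\label{thm:inverse}
For every cocycle \(a\in\Kl_\Sigma\otimes\F_p\) and every cycle \(c\in\Cl_\Sigma\otimes\F_p\) we have
\[
\epsilon\,\Theta(a)\,\Phi(c)=\pair{a,c}\qquad\text{and}\qquad\epsilon\,\Theta(a)\,\hat\theta\,\Phi(c)=0 .
\]
\end{proposition}

\begin{proof}
Lift \(a\) to \(\Kl_V\). Then \(da\) lies in the ideal generated by \(p\) and the monomials \(t_I=\prod_{v\in I}t_v\) with \(I\notin\Sigma\). Lemmas~\ref{thm:ordered} and \ref{thm:intertwine} give
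\[
\partial H(a)+H(da)=\tilde\Theta(a)\,\Psi^\tate-\Psi^\tate\,\tilde\alpha(a).
\]
We compose with \(\epsilon\), obtaining cochains on \(\Cl_V^\tate\), and evaluate them on the mod~\(p\) cycles \(c\) and~\(\theta c\). The left-hand side gives zero, because \(H\) is \(S\)-linear and the \(t_I\) annihilate~\(\Cl_\Sigma\). By Lemma~\ref{thm:untwist} we get
\begin{align*}
\epsilon\,\Theta(a)\,\Psi(c)&=\epsilon\,\tilde\alpha(a)\,c=\pair{a,c},\\
\epsilon\,\Theta(a)\,\hat\theta\,\Psi(c)&=\pm\,\epsilon\,\hat\theta\,\Psi\bigl(\tilde\alpha(a)\,c\bigr)=0,
\end{align*}
where we have assumed \(a\) to be homogeneous. The last equality holds because \(\tilde\alpha(a)\,c\) is a mod~\(p\) cycle, while \(\epsilon\,\hat\theta\,\Psi\) is an odd cocycle on \(\Cl_V\) and thus a coboundary.

It remains to replace \(\Psi\) by~\(\Phi\). Being \(R\)-linear, \(\Psi\) induces a map of systems \(\PP_\sigma\to\QQ_\sigma\). Both this map and \(\Phi\) lift \(\epsilon\), so they are homotopic by Lemmas~\ref{thm:comparison} and~\ref{thm:smith}. Let \(Q\subset(\Cl_V^{\otimes p})^\tate\) be the sum of the reductions of the~\(\QQ_\sigma\). Then \(\Psi\) and \(\Phi\) are homotopic as maps \(\Cl_\Sigma\to Q\). For \(I\notin\Sigma\), the product \(\prod_{v\in I}T_v\) annihilates~\(Q\). Hence \(\epsilon\,\Theta(a)\) and \(\epsilon\,\Theta(a)\,\hat\theta\) are cocycles on \(Q\), and they take the same values on \(\Psi(c)\) and~\(\Phi(c)\).
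\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All homology is taken with coefficients in~\(\F_p\). The map
\[
H(\Cl_\Sigma)\oplus H(\Cl_\Sigma)\to H\bigl((\Cl_\Sigma^{\otimes p})^\tate\bigr),\qquad(c',c'')\mapsto\Phi(c')+\hat\theta\,\Phi(c'')
\]
is injective. This follows by applying \eqref{eq:steenrod} to the cocycles whose degree is the highest one occurring in \(c'\) or~\(c''\). Both sides have the same finite dimension by Lemma~\ref{thm:tate}\,(ii). We can therefore write
\begin{equation}\label{eq:decomp}
c^{\otimes p}=\Phi(c')+\hat\theta\,\Phi(c'')
\end{equation}
in homology.

Let \(p\) be odd. Proposition~\ref{thm:inverse} gives \(\epsilon\,\Theta(a)(c^{\otimes p})=\pair{a,c'}\). Applying the \(p\)-th tensor power of a homogeneous cocycle \(a'\) to \eqref{eq:decomp} and using \eqref{eq:steenrod}, we find
\[
\pair{\bar Pa',c'}=\lambda_{|c|}\,\pair{a',c}
\]
for a unit \(\lambda_{|c|}\) depending only on \(p\) and~\(|c|\). Here we have used that \(\pair{a',c}^p=\pair{a',c}\) vanishes unless \(|a'|=|c|\). By linearity the identity holds for all~\(a'\), and \(a'=\bar P^{-1}a\) gives the claimed formula. To find the constants, evaluate the formula on the top classes \(t_v^k\) of \(\CP^k\) and \(\alpha_1t_v^k\) of \(\C^\times\times\CP^k\), noting that \(T_v\) starts with \(-t_v^{\otimes p}\).

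Let \(p=2\). Then \(\hat\theta^2=1\) modulo \(2\), and \eqref{eq:decomp} implies
\[
(1+\theta)\,c^{\otimes2}=(1+\hat\theta)\,c^{\otimes2}=(1+\hat\theta)\,\Phi(c'+c'').
\]
By Proposition~\ref{thm:inverse}, the value of \(\epsilon\,\Theta(a)\) on this class is \(\pair{a,c'+c''}\). Applying \(a'\otimes a'\) to \eqref{eq:decomp} and setting \(\theta=1\) gives \(\pair{a',c}=\pair{\Sq a',c'+c''}\). It remains to take \(a'=\Sq^{-1}a\).
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Steenrod squares}

\begin{proof}[Proof of Theorem~\ref{thm:intro-2}]
We reduce the operators from Section~\ref{sec:statement} modulo~\(2\). We have \(\rho(\ell_i)\equiv b_i\) and \(r_{vv}=\sum_{k<l}t_v^{2^k+2^l}\), so that \eqref{eq:beta} becomes~\eqref{eq:beta-2}.

Write \(\rho(\ell_i)=\sum_\mu z_\mu\,t^\mu\) over the integers. Then \(z_\mu\equiv x_m^i\pmod2\) if \(t^\mu=t_m\), and all other \(z_\mu\) are even. On the right-hand side of \eqref{eq:kappa}, the coefficient of \(t_m\otimes t_m\) is therefore congruent to \(x_m^i-(x_m^i)^2\) modulo~\(4\). The coefficients of the other invariant monomials are divisible by~\(4\), and the remaining coefficients are the products \(-z_\mu z_{\mu'}\). Hence \eqref{eq:kappa} has a solution that reduces to~\eqref{eq:kappa-2}.

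With \(h=\theta+\theta^*\) we have, modulo \(2\),
\[
\delta=h\,(1+\tau),\qquad\nu=\zeta_0+\zeta_0\,\zeta_1\,h\,\tau,\qquad\eta(\kappa)=h\,\kappa\,\tau .
\]
Since \(h\) fixes \(1+\theta\), the operator \eqref{eq:Theta} acts on \((1+\theta)\,\Cl_\Sigma^{\otimes2}\) by the formula~\eqref{eq:Theta-2}. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{example}
The second sum in the definition of \(\beta_i\) cannot be omitted. We modify the running example of~\cite{FranzFu}. Let \(\Sigma\) be the boundary of the triangle with vertices \(u<v<w\), and let
\[
x_u=(-1,-1,-1,-1),\qquad x_v=(1,1,1,0),\qquad x_w=(0,0,0,1).
\]
Then \(X_\Sigma\cong(\C^\times)^2\times\CP^2\). Modulo \(2\), consider the cocycle \(a=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3\) and the sum \(c\) of all \(y^\mu\) with \(|\mu|=2\), which represents \(\CP^2\).

Let \(i<j\le3\). For degree reasons, only the lowest terms of \(\Theta_i\) and \(\Theta_j\) contribute to \((\epsilon\otimes\epsilon)\,\Theta_i\Theta_j(c\otimes c)\). The lowest terms of \(b_i\) and \(\kappa_i\) are \(\ell_i\) and \(t_u\otimes\ell_i\), and \(\ell_i\) annihilates~\(c\). What remains is \((\epsilon\,\beta_i\beta_j\,c)^2=(x_u^j\,x_v^i)^2=1\), which comes from the sum in question. The component of \(\Sq^{-1}\) of degree \(2\) is \(\Sq^2\). Summing over the three pairs \(i<j\) therefore gives \(\pair{\Sq^2a,c}=1\).

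This agrees with the twisted product, according to which \(a\) is the sum of \(t_v\) and a product of two classes of degree~\(1\). Note that the operation lowers the exterior degree from \(2\) to~\(0\).
\end{example}

\subsection{Congruences and weights}

\begin{proof}[Proof of Corollary~\ref{thm:mod-p2}]
Suppose that two families \((x_v)\) for the same \(\Sigma\) agree modulo~\(p^2\). Their Koszul complexes then agree modulo \(p^2\), which identifies the mod~\(p\) cohomology groups and the Bocksteins. The \(q_{ki}\) from \eqref{eq:alpha-tilde} agree modulo~\(p\), and so do the cup products by Proposition~\ref{thm:model}.

The right-hand sides of \eqref{eq:kappa} differ by \(p^2h=\Tr(ph)\) for some invariant series~\(h\). We can thus choose the \(\kappa_i\), and with them the \(\Theta_i\), to agree modulo~\(p\). By Theorem~\ref{thm:main} the remaining operations coincide.

For the last claim, take the fans in \(\Z^2\) consisting of the rays through \((1,0)\) and \((1,p)\), respectively through \((1,0)\) and \((1,p^2)\). They give lens spaces with fundamental groups \(\Z/p\) and \(\Z/p^2\), up to homotopy, and these have different Bocksteins.
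\end{proof}

\begin{proof}[Proof of Corollary~\ref{thm:weights}]
The claim is clear for the Bockstein. Together with it, the components of \(\Sq^{-1}\) or \(\bar P^{-1}\) generate the Steenrod algebra.

The series \(r_{vw}\) have order at least~\(2\). Hence every term of \(\beta_i\) and of \(\rho(\ell_i)\) lowers the weight on \(\Cl_\Sigma\) by at least~\(1\). The series \(T_v\) and the explicit solutions \(\kappa_i\) of \eqref{eq:kappa} have order at least~\(p\). If \(a\) has exterior degree \(k\) and weight~\(q\), it follows that every term of \(\Theta(a)\) lowers the weight by at least \(pq\) and the exterior degree by at most~\(pk\). For a cycle \(c\) of exterior degree \(k'\) and weight \(q'\), the left-hand sides in Theorem~\ref{thm:main} therefore vanish unless \(k'\le k\) and \(q'\ge q\).
\end{proof}

\subsection{Moment-angle complexes}

Let \(N=\Z^V\) and \(x_v=e_v\), so that \(X_\Sigma\) is the moment-angle complex. The Koszul complex is graded by \(\N^V\), and its cohomology is concentrated in square-free multidegrees \cite[Sec.~3.2]{BuchstaberPanov}. We write \(\alpha_I\) and \(t_I\) for the products over a subset \(I\subset V\). For \(B\subset I\), let \(U_0\) and \(U_1\) be the sets of those \(v\in I\setminus B\) that are preceded by an even and by an odd number of elements of \(B\), respectively. The next formula describes the squares on \(\Tor\) in the case raised in~\cite{AGIJLW}.

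\begin{corollary}
Let \(a=\sum a_{I,\sigma}\,\alpha_I\,t_\sigma\) be a mod~\(2\) cocycle and \(c\) a homogeneous mod~\(2\) cycle, each of a square-free multidegree. Then
\[
\pair{\Sq^{-1}a,c}=\sum_{I,\sigma}a_{I,\sigma}\sum_{B\subset I}
\pair{\alpha_{B\cup U_0}\,t_{\sigma\cup U_1},\,c}\,\pair{\alpha_{B\cup U_1}\,t_{\sigma\cup U_0},\,c}.
\]
\end{corollary}

\begin{proof}
The second sum in \(\beta_v\) involves only vectors \(e_w\) with \(w\ge v\). It does not contribute, by the proof of Lemma~\ref{thm:untwist}. The other terms of \(\Theta_v\) and \(T_v\) lower only the \(v\)-th multidegree, which is at most \(2\) for \(c\otimes c\). We may therefore replace \(\Theta_v\) by \(\alpha_v\otimes t_v+(\alpha_v\otimes\alpha_v)\,\tau\) and \(T_v\) by \(t_v\otimes t_v\). Expand the product \eqref{eq:Theta-a}, let \(B\) record the factors containing \(\tau\), and move each \(\tau\) to the right.
\end{proof}

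The inner sum has the shape of Steenrod's \(\cup_i\)-product in the form given by Medina-Mardones~\cite{MedinaMardones}, applied to the Alexander dual of a full subcomplex of~\(\Sigma\). This matches the stable splitting of~\cite{BBCG}, since Alexander duality interchanges \(\Sq\) and \(\Sq^{-1}\).

\begin{thebibliography}{99}

\bibitem{AGIJLW}
S.~Agarwal, J.~Grbi\'c, M.~Intermont, M.~Jovanovi\'c, E.~Lagoda, S.~Whitehouse,
Steenrod operations on polyhedral products, arXiv:2401.07919.

\bibitem{BBCG}
A.~Bahri, M.~Bendersky, F.~R.~Cohen, S.~Gitler,
The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces,
\emph{Adv. Math.} \textbf{225} (2010), 1634--1668.

\bibitem{BuchstaberPanov}
V.~M.~Buchstaber, T.~E.~Panov, \emph{Toric topology}, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{Dyckerhoff}
T.~Dyckerhoff, Compact generators in categories of matrix factorizations,
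\emph{Duke Math. J.} \textbf{159} (2011), 223--274.

\bibitem{Eisenbud}
D.~Eisenbud, Homological algebra on a complete intersection, with an application to group representations,
\emph{Trans. Amer. Math. Soc.} \textbf{260} (1980), 35--64.

\bibitem{Franz:2006}
M.~Franz, The integral cohomology of toric manifolds,
\emph{Proc. Steklov Inst. Math.} \textbf{252} (2006), 53--62; arXiv:math/0308253.

\bibitem{Franz:torprod}
M.~Franz, The cohomology rings of smooth toric varieties and quotients of moment-angle complexes,
\emph{Geom. Topol.} \textbf{25} (2021), 2109--2144; arXiv:1907.04791.

\bibitem{FranzFu}
M.~Franz, X.~Fu, Cohomology of smooth toric varieties: naturality, arXiv:2104.03825.

\bibitem{FGIL}
X.~Fu, T.~Gong, S.~O.~Ivanov, Y.~Li, Cohomological non-rigidity of toric manifolds, arXiv:2609.39707.

\bibitem{LNR}
S.~Lun\o e-Nielsen, J.~Rognes, The topological Singer construction,
\emph{Doc. Math.} \textbf{17} (2012), 861--909.

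\bibitem{MedinaMardones}
A.~M.~Medina-Mardones, New formulas for cup-\(i\) products and fast computation of Steenrod squares,
\emph{Comput. Geom.} \textbf{109} (2023), 101921.

\bibitem{NikolausScholze}
T.~Nikolaus, P.~Scholze, On topological cyclic homology,
\emph{Acta Math.} \textbf{221} (2018), 203--409.

\bibitem{Rector}
D.~L.~Rector, Steenrod operations in the Eilenberg--Moore spectral sequence,
\emph{Comment. Math. Helv.} \textbf{45} (1970), 540--552.

\bibitem{SteenrodEpstein}
N.~E.~Steenrod, D.~B.~A.~Epstein, \emph{Cohomology operations},
Ann. of Math. Stud. \textbf{50}, Princeton Univ. Press, Princeton, NJ, 1962.

\bibitem{Tate}
J.~Tate, Homology of Noetherian rings and local rings,
\emph{Illinois J. Math.} \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
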